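\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Har}{Har}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Divrq}{\operatorname{Div}^{\dagger}_{\mathrm{rq}}(X_p)}
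\newcommand{\Mrq}{\cM^{\times}_{\mathrm{rq}}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem*{Main}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\title[A short proof of the abundance of rigid meromorphic cocycles]{A short proof of the abundance of rigid meromorphic cocycles in four variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a four-dimensional anisotropic rational quadratic space that splits at a prime $p$.
We give a short proof of the theorem of Gehrmann and Sprehe that the rigid meromorphic cocycles attached to $V$ form a group of infinite rank.
Kudla--Millson divisors are detected by a single intersection point on a flat coming from Pell's equation, so that no divisor-valued cohomology group has to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
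In their work on real quadratic singular moduli \cite{DV}, Darmon and Vonk replace modular functions by \emph{rigid meromorphic cocycles}.
These are cohomology classes of $\SL_2(\Z[1/p])$ whose coefficients are meromorphic functions on the $p$-adic upper half-plane $\cH_p$.
Darmon, Gehrmann and Lipnowski \cite{DGL} extended the notion to $p$-arithmetic subgroups $\Gamma\subseteq\SO(V)$, where $(V,q)$ is a rational quadratic space of signature $(r,s)$ with $r\geq s$.
There, a rigid meromorphic cocycle is a function-valued class of degree $s$ that lifts a \emph{Kudla--Millson divisor}.
To produce many such classes one has to
\begin{enumerate}[(i)]
\item tell Kudla--Millson divisors apart and
\item control the obstruction to lifting them.
\end{enumerate}
Gehrmann and Sprehe \cite{GS} take up both problems in dimension four.
The purpose of this note is to give a simpler proof of their main theorem, in the following form.

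\begin{Main}
Let $(V,q)$ be an anisotropic rational quadratic space of dimension $4$ and signature $(r,s)$, $r\geq s$, such that $V\otimes\Q_p$ is a sum of two hyperbolic planes.
Let $\Gamma\subseteq\SO(V)$ be a $p$-arithmetic subgroup that lies in the identity component of $\SO(V\otimes\R)$.
If $s=1$, assume that $\Gamma$ is neat.
Then the group of rigid meromorphic cocycles for $\Gamma$ has infinite rank, and so does the group of their divisors.
\end{Main}

This covers every $\Gamma$ for which Kudla--Millson divisors are defined in \cite{GS}: the neat groups of trivial spinor norm, and all groups if $s=0$.
No congruence condition is imposed, and $p=2$ is allowed.

For the first problem, Gehrmann and Sprehe determine the whole divisor-valued cohomology in degree $s$.
They use a resolution of the module of divisors, Bieri--Eckmann duality and strong approximation.
They then match the resulting basis with the Kudla--Millson classes by means of the Jaffee lemma and a specially built triangulation.
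This finer result is not needed for the theorem, and we do not reprove it.
Instead, we restrict a class to a subgroup $\Z^s\subseteq\Gamma$ generated by real quadratic units and keep only the divisors in one orbit of this subgroup.
What remains is the intersection number of a cube with one special cycle, which is $\pm1$ (see Proposition \ref{pro: flat}).
Testing a cycle against a compact transversal one goes back to Millson and Raghunathan \cite{MR}, and flats are used in this way in \cite{ANP} and \cite{Tshishiku}.
The usual difficulty is that intersection points may cancel.
It does not arise here, because the coefficients record which cycle is being met.

For the second problem, \cite{GS} relies on van der Put's results \cite{vdP} on the cohomology of $\cO^\times$ on generalized polydiscs, and on the computation of the cohomology of $S$-arithmetic groups by Blasius, Franke and Grunewald \cite{BFG}.
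We replace the former by a residue and a Weierstrass product.
For even $s$ we need no substitute for the latter, since a polynomial in one Hecke operator kills the obstruction.
This idea is due to Darmon--Vonk \cite{DV}; see also Gehrmann \cite[Theorem 14]{Gehrmann} and, for norm forms of indefinite quaternion algebras, Sprehe \cite{Sprehe}.
It also handles definite spaces of square discriminant, for which the obstruction group need not be finitely generated (see Remark \ref{rem: definite}).
The same argument works for $s=1$ once $\Gamma$ is small enough (see Remark \ref{rem: level}).
To reach every neat group in that signature, we prove the one vanishing statement required directly from the Hodge theorem.
No result of \cite{GS} is used.

\medskip
\noindent\textbf{Notations}:
For an abelian group $M$ put $M_\Q=M\otimes\Q$.
We write $\cT$ for the Bruhat--Tits tree of $\PGL_2(\Q_p)$.
A vector or matrix over $\Z_p$ is \emph{primitive} if it is nonzero modulo $p$.
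A subgroup of $\SO(V)$ is \emph{$p$-arithmetic} if it is commensurable with the stabilizer of a $\Z[1/p]$-lattice; it then stabilizes some such lattice.
The only property of neat groups that we need is that none of their elements has the eigenvalue $-1$.

\section{Local geometry}
The $p$-adic upper half-plane $\cH_p$ over $\Q_p$ is admissibly covered by the connected affinoids
\[
U_n=\{z : |z|\leq p^n,\ |z-a|\geq p^{-n}\ \text{for all}\ a\in\Q_p\},\qquad n\geq1.
\]
Let $\cA$ be the ring of rigid analytic functions on $\cH_p\times\cH_p$ and $\cM$ its fraction field.

\subsection{Residues of invertible functions}
Let $C^0(\cT)$ be the group of $\Z$-valued functions on the vertices of $\cT$, and $C^1(\cT)$ the group of alternating $\Z$-valued functions on its oriented edges.
Summing over the edges that leave a vertex gives the exact sequence
\begin{equation}\label{eq: harmonic}
0\too\Har\too C^1(\cT)\too C^0(\cT)\too0,
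\end{equation}
which defines the group $\Har$ of harmonic cochains.

An oriented edge corresponds to an oriented annulus $p^k<|z-a|<p^{k+1}$ with $a\in\Q_p$.
On it, an invertible function $f$ has the form $c(z-a)^m(1+h)$ with $|h|<1$, so the residue of $df/f$ is the integer $\pm m$.
Van der Put's theorem in one variable \cite[Theorem 2.7.11]{FvdP} states that these integers define a $\PGL_2(\Q_p)$-equivariant isomorphism
\begin{equation}\label{eq: vdP}
\cO(\cH_{p,K})^\times/K^\times\cong\Har
\end{equation}
for $K=\Q_p$ and for $K=\C_p$.
The two-variable version is a special case of \cite[Theorem 1.4]{GS}.
As in \cite{vdP}, the point is that the integers $m$ are constant in families.

\begin{Lem}\label{lem: units}
There is a $\PGL_2(\Q_p)^2$-equivariant isomorphism $\cA^\times/\Q_p^\times\cong\Har\oplus\Har$, where the group acts on the $i$-th summand through its $i$-th factor.
\end{Lem}
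\begin{proof}
Let $f\in\cA^\times$.
Work over $\C_p$ and choose a circle $|z-a|=\rho$ inside the annulus of an edge.
On the product of this circle with $U_n$, expand
\[
\partial_zf/f=\sum_{j\in\Z}b_j(w)(z-a)^j,\qquad b_j\in\cO(U_n).
\]
The residue $b_{-1}$ takes integer values on the uncountable set $U_n(\C_p)$, so it takes some value infinitely often.
A nonzero analytic function on $U_n$ has only finitely many zeros, and hence $b_{-1}$ is constant.

Thus the harmonic cochain of $f(\cdot,w)$ does not depend on $w$.
Likewise, that of $f(z,\cdot)$ does not depend on $z$.
We get an equivariant map $\cA^\times\to\Har\oplus\Har$.
By \eqref{eq: vdP}, it is already surjective on products $f_1(z)f_2(w)$, and a function in its kernel is constant in each variable.
\end{proof}

\subsection{Weierstrass products}
For $A\in\PGL_2(\Q_p)$ let $\Delta_A\subseteq\cH_p\times\cH_p$ be the divisor $z=Aw$.
A formal sum $\sum n_A\Delta_A$ is \emph{locally finite} if every $U_n\times U_n$ meets only finitely many $\Delta_A$ with $n_A\neq0$.
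The following lemma should be compared with \cite[Proposition 3.2]{DGL}.

\begin{Lem}\label{lem: products}
The sum $\sum n_A\Delta_A$ is locally finite if and only if every compact subset of $\PGL_2(\Q_p)$ contains only finitely many $A$ with $n_A\neq0$.
In that case it is the divisor of an element of $\cM^\times$.
\end{Lem}
\begin{proof}
Fix $w_0\in\cH_p(\C_p)$.
As $A$ runs through a compact set, the points $(Aw_0,w_0)$ stay in a single $U_n\times U_n$.
So the condition is necessary.

Now assume that it holds.
For $B\in\Mat_2(\Z_p)$ put $\lambda_B(z,w)=(-1,z)\,B\,(w,1)^t$.
Then $|\lambda_B|\leq p^{2n}$ on $U_n\times U_n$.
If $B$ is primitive of rank one, $\lambda_B$ is the product of a primitive form $\alpha z+\beta$ and a primitive form in $w$.
Distinguishing whether $|\alpha|\geq p^{-n}$ or not, we find $|\alpha z+\beta|\geq p^{-2n}$ on $U_n$.
Hence $|\lambda_B|\geq p^{-4n}$ on $U_n\times U_n$ for such $B$.

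Represent each $A$ by a primitive matrix.
By the elementary divisor theorem, $A=A_0+\det(A)A_1$ with $A_0$ primitive of rank one and $A_1$ integral.
The function $f_A=\lambda_A/\lambda_{A_0}\in\cA$ has divisor $\Delta_A$, and
\[
|f_A-1|\leq p^{6n}|\det A|\quad\text{on}\ U_n\times U_n.
\]
For $\varepsilon>0$ the set of $A$ with $|\det A|\geq\varepsilon$ is compact.
So $f_A\to1$ uniformly on $U_n\times U_n$ as $A$ runs through the elements with $n_A\neq0$.
The sum is therefore locally finite.
Moreover, the products of the $f_A^{|n_A|}$ over $n_A>0$ and over $n_A<0$ converge in $\cA$, and their quotient has the required divisor.
\end{proof}

\section{Rigid meromorphic cocycles}
Let $V$ and $\Gamma$ be as in the theorem.
Write $V_+$ for the set of $v\in V$ with $q(v)>0$.
Let $G\subseteq\SO(V)$ be the subgroup of elements in the identity component of $\SO(V\otimes\R)$.
The negative-definite $s$-dimensional subspaces of $V\otimes\R$ form a contractible manifold $X_\infty$.

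Identify $(V\otimes\Q_p,q)$ with $(\Mat_2(\Q_p),\det)$.
Sending a matrix of rank one to its image and kernel identifies the $p$-adic symmetric space $X_p$ with $\cH_p\times\cH_p$, on which $G$ acts through $\PGL_2(\Q_p)^2$ (see \cite[Section 1.3]{DGL}).
The isotropic lines orthogonal to $v\in V_+$ form the divisor $\Delta_{v,p}=\Delta_A$, where $A$ is the image of $v$ in $\PGL_2(\Q_p)$.
Let $\Divrq$ be the group of locally finite sums of these divisors and $\Mrq\subseteq\cM^\times$ its preimage under the divisor map.
By Lemma \ref{lem: products}, the sequence of $G$-modules
\[
0\too\cA^\times\too\Mrq\too\Divrq\too0
\]
is exact. It gives the exact sequence
\begin{equation}\label{eq: obstruction}
\HH^s(\Gamma,\Mrq)\too\HH^s(\Gamma,\Divrq)\overset{\delta}{\too}\HH^{s+1}(\Gamma,\cA^\times).
\end{equation}

\subsection{Lifting obstructions}
Let $g\in G$ and write $\Gamma g\Gamma$ as a finite disjoint union of cosets $g_j\Gamma$.
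The Hecke operator $T=\sum_jg_j$ acts on the $\Gamma$-invariants of any $G$-module.
Fix a free $\Z[G]$-resolution $R_\bullet$ of $\Z$.
For every $G$-module $M$, the operator $T$ acts on the complex $\Hom(R_\bullet,M)^\Gamma$ and thus on $\HH^\ast(\Gamma,M)$.
This action is compatible with long exact sequences.

\begin{Pro}\label{pro: obstruction}
Let $i\geq0$.
The space $\HH^i(\Gamma,\cA^\times)_\Q$ is killed by a nonzero polynomial in $T$.
It is finite-dimensional if $\HH^i(\Gamma,\Q)=0$.
\end{Pro}
\begin{proof}
By the finiteness of class numbers, $\Gamma$ has finitely many orbits on the cells of $\cT\times\cT$.
The cell stabilizers are arithmetic groups.
They act properly and cocompactly on $X_\infty$ because $V$ is anisotropic, so they are of type $\mathrm{FP}_\infty$ (see \cite[Theorems 5.1 and 4.12]{PR} for these two facts of reduction theory).
A group that acts on a contractible complex with finitely many orbits of cells and with stabilizers of type $\mathrm{FP}_\infty$ is itself of that type \cite[Proposition 1.1]{Brown}.
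This applies to $\Gamma$.
It also applies to the stabilizer $\Gamma_\sigma$ of a vertex or edge $\sigma$ of either tree, acting on the other tree.

With $\Gamma$ acting through either factor, $C^0(\cT)$ and $C^1(\cT)$ are finite sums of modules coinduced from infinite cyclic $\Gamma_\sigma$-modules.
By Shapiro's lemma their cohomology groups are finitely generated.
By \eqref{eq: harmonic} and Lemma \ref{lem: units}, the last term of the exact sequence
\[
\HH^i(\Gamma,\Q_p^\times)_\Q\too\HH^i(\Gamma,\cA^\times)_\Q\too\HH^i(\Gamma,\cA^\times/\Q_p^\times)_\Q
\]
is therefore finite-dimensional.
The cohomology of a group of type $\mathrm{FP}_\infty$ commutes with direct limits, so the first term is $\HH^i(\Gamma,\Q)\otimes\Q_p^\times$, with $T$ acting on the first factor.
This proves the second claim.
For the first, multiply the characteristic polynomials of $T$ on $\HH^i(\Gamma,\Q)$ and on the last term.
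\end{proof}

\begin{Rem}\label{rem: definite}
The obstruction group can be large.
Let $V$ be a definite quaternion algebra that is split at $p$, with its norm form.
Take $\Gamma=\Gamma_1\times\Gamma_1$, where $\Gamma_1$ is a torsion-free $p$-arithmetic group of elements of norm one.
Then $\Gamma_1$ acts freely and cocompactly on $\cT$, so it is free of positive rank.
Hence $\HH^1(\Gamma,\Q_p^\times)$ is uncountable.
So is $\HH^1(\Gamma,\cA^\times)$, since $\HH^0(\Gamma,\cA^\times/\Q_p^\times)$ is finitely generated.
This case has to be excluded from the finiteness assertions of \cite[Proposition 2.1 and Corollary 2.2]{GS}.
The proof of the theorem below includes it.
\end{Rem}

\subsection{Kudla--Millson divisors}
We first recall the construction of \cite[Section 2.4]{DGL} and \cite[Section 2.3]{GS}.

\subsubsection{Intersection numbers.}
For $v\in V_+$ the cycle $\Delta_{v,\infty}=\{Z\in X_\infty: Z\perp v\}$ is the transversal zero locus of the section $Z\mapsto\langle v,\cdot\rangle|_Z$ of the dual tautological bundle.
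This bundle has rank $s$.
Fix an orientation of it, which $G$ necessarily preserves.
Then the intersection number $\Delta_{v,\infty}\cdot c$ is defined for every singular $s$-chain $c$ whose boundary avoids $\Delta_{v,\infty}$.
For $s=0$ it is the degree of $c$.
It vanishes on boundaries and satisfies
\[
\Delta_{gv,\infty}\cdot gc=\Delta_{v,\infty}\cdot c,\qquad
\Delta_{tv,\infty}\cdot c=\sgn(t)^s\,\Delta_{v,\infty}\cdot c
\]
for $g\in G$ and $t\in\Q^\times$.

For $S\subseteq V_+$ put $Y_S=X_\infty\setminus\bigcup_{v\in S}\Delta_{v,\infty}$.
Let $\fC^S_\bullet$ be the subcomplex of the singular complex of $X_\infty$ consisting of the chains in $Y_S$ in degrees below $s$, the chains with boundary in $Y_S$ in degree $s$, and all chains in higher degrees.
It is a resolution of $\Z$.
Indeed, $X_\infty$ is contractible, and by general position $Y_S$ is nonempty if $s\geq1$ and path-connected if $s=2$.
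Abbreviate $\fC_\bullet=\fC_\bullet^{V_+}$.

Let $\phi\colon V_+\to\Z$ be a function whose support lies in a $\Z[1/p]$-lattice and meets only finitely many level sets of $q$.
Define
\[
\fc_\phi\colon\fC_s\too\Divrq,\qquad
c\longmapsto\sum_{v\in V_+}\phi(v)\,(\Delta_{v,\infty}\cdot c)\,\Delta_{v,p}.
\]
The sum is locally finite by Lemma \ref{lem: products}.
Indeed, the vectors in the support of $\phi$ that map to a given compact subset of $\PGL_2(\Q_p)$ are $p$-adically bounded, so they lie in a $\Z$-lattice.
Those whose cycle meets the support of $c$ are bounded in $V\otimes\R$.
Only finitely many vectors do both.

Suppose that $\phi$ is $\Gamma$-invariant and supported on finitely many $\Gamma$-orbits.
Composing $\fc_\phi$ with a $G$-equivariant map of resolutions $R_\bullet\to\fC_\bullet$ gives a class
\[
\sD_\phi\in\HH^s(\Gamma,\Divrq).
\]
These classes are the \emph{Kudla--Millson divisors}.
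Their preimages in $\HH^s(\Gamma,\Mrq)$ are the \emph{rigid meromorphic cocycles}.
Write $\sD_{\Gamma v}$ for the class of the characteristic function of $\Gamma v$.
Up to sign, this is the class attached in \cite{GS} to the orbit of the line $\Q v$, or twice that class if $s=0$ and $-v\in\Gamma v$.
Since $\phi\mapsto\fc_\phi$ is additive and $G$-equivariant, we have
\begin{equation}\label{eq: Hecke}
T\sD_\phi=\sD_{T\phi},\qquad\text{where}\quad(T\phi)(v)=\sum_j\phi(g_j^{-1}v).
\end{equation}

\subsubsection{Restriction to a flat.}
The following proposition recovers the coefficients of a Kudla--Millson divisor from its cohomology class.

\begin{Pro}\label{pro: flat}
For every $v\in V_+$ there is a homomorphism
\[
\pi_v\colon\HH^s(\Gamma,\Divrq)\too\Z
\qquad\text{with}\qquad
\pi_v(\sD_\phi)=\sum_{t\in\Q^\times}\sgn(t)^s\phi(tv)\quad\text{for all}\ \phi.
\]
\end{Pro}
\begin{proof}
If $s=0$, take the multiplicity of $\Delta_{v,p}$.
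Let $s\geq1$.
Choose pairwise orthogonal vectors $v_1,\ldots,v_s,u_1,\ldots,u_s\in V$ with
\[
v=v_1+\cdots+v_s\quad\text{and}\quad q(v_i)>0>q(u_i).
\]
For $s=2$, one splits $v$ inside a rational positive-definite plane containing it and takes the $u_i$ in the orthogonal complement.

The plane $W_i=\Q v_i+\Q u_i$ is indefinite and anisotropic.
It is therefore a real quadratic field equipped with a multiple of its norm form.
Let $\epsilon_i\in G$ act on $W_i$ by a totally positive unit different from $1$, and trivially on $W_i^\perp$.
The $\epsilon_i$ commute and preserve a common $\Z$-lattice.
After replacing them by powers, they generate a subgroup $H\cong\Z^s$ of $\Gamma$.

The subspaces $Z_1\oplus\cdots\oplus Z_s$, with $Z_i$ a negative line in $W_i\otimes\R$, form a flat $F\subseteq X_\infty$.
The element $\epsilon_i$ translates the $i$-th factor and fixes the others.
So we may identify $F$ with $\R^s$ in such a way that $H$ acts as the lattice $\Z^s$ and the origin is the point with $Z_i=\R u_i$.
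Write $Z_i=\R(u_i+t_iv_i)$.
Since $\langle v,u_i+t_iv_i\rangle=2t_iq(v_i)$, the cycle $\Delta_{v,\infty}$ meets $F$ only at the origin, and does so transversally.
Hence, for $h\in H$, the cycle $\Delta_{hv,\infty}$ meets $F$ only at the lattice point $h$.
In particular, the lines $\Q hv$ are distinct.

The orbit $Hv$ lies in a $\Z$-lattice and in a level set of $q$.
Its image in $\PGL_2(\Q_p)$ is thus relatively compact.
By Lemma \ref{lem: products}, adding up the multiplicities of the $\Delta_{hv,p}$, $h\in H$, defines an $H$-invariant homomorphism $\deg\colon\Divrq\to\Z$.
As $\phi$ is $H$-invariant,
\[
\deg\circ\,\fc_\phi=\Bigl(\sum_{t\in\Q^\times}\sgn(t)^s\phi(tv)\Bigr)\,\kappa,
\qquad\text{where}\quad\kappa(c)=\sum_{h\in H}\Delta_{hv,\infty}\cdot c.
\]

It remains to see that $\kappa$ represents a generator of $\HH^s(H,\Z)\cong\Z$.
This cocycle is defined on the larger resolution $\fC_\bullet^{Hv}$.
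Tile $F$ by the translates of the cube $Q=[-\frac12,\frac12]^s$.
The cellular complex of the tiling is a free $\Z[H]$-resolution of $\Z$, and evaluation on $Q$ identifies $\HH^s(H,\Z)$ with $\Z$.
The boundaries of the cubes contain no lattice point.
So this resolution maps equivariantly to $\fC_\bullet^{Hv}$, once each square is cut into two triangles if $s=2$.
The only lattice point of $Q$ is the origin, whence $\kappa(Q)=\pm1$.
We define $\pi_v$ by restricting to $H$, applying $\deg$ and sending the class of $\kappa$ to $1$.
\end{proof}

\subsection{Proof of the theorem}
By \eqref{eq: obstruction}, it suffices to show that $\delta_\Q$ has infinite-dimensional kernel on the $\Q$-span of the Kudla--Millson divisors.

Choose a positive-definite plane $W\subseteq V$ and a nonzero $v\in W$.
View $W$ as an imaginary quadratic field with a multiple of its norm form.
Let $l\neq p$ be a prime that splits in it, and let $\alpha$ generate a positive power of a prime ideal above $l$.
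Let $g\in G$ act on $W$ by $\alpha/\bar\alpha$ and trivially on $W^\perp$.
The vectors $g^nv$, $n\geq0$, are unbounded in $V\otimes\Q_l$, whereas every $\Gamma$-orbit is bounded there.
Thus:
\begin{equation}\label{eq: orbits}
\text{the vectors $g^nv$, $n\geq0$, lie in infinitely many $\Gamma$-orbits.}
\end{equation}
All functions $\phi$ below are supported on vectors of norm $q(v)$.
For a vector $u$ of that norm, Proposition \ref{pro: flat} reads
\begin{equation}\label{eq: coefficient}
\pi_u(\sD_\phi)=\phi(u)+(-1)^s\phi(-u).
\end{equation}

\subsubsection{The even case.}
Let $s\in\{0,2\}$ and let $T$ be the Hecke operator of $g$.
Let $\phi_0$ be the characteristic function of $\Gamma v$ and put $\phi_n=T^n\phi_0$.
Then $\phi_n\geq0$ and $\phi_n(g^nv)>0$.
By \eqref{eq: Hecke} and \eqref{eq: coefficient},
\begin{equation}\label{eq: positive}
\pi_{g^nv}(T^n\sD_{\Gamma v})>0\quad\text{for all}\ n\geq0.
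\end{equation}
Given $k$, we may use \eqref{eq: orbits} to choose $n$ such that $\phi_0,\ldots,\phi_k$ vanish at $\pm g^nv$.
Then $\pi_{g^nv}$ kills $\sD_{\Gamma v},\ldots,T^k\sD_{\Gamma v}$ but not $T^n\sD_{\Gamma v}$.
So the cyclic module generated by $\sD_{\Gamma v}$ over the polynomial ring $\Q[T]$ has infinite dimension, and is therefore free.

By Proposition \ref{pro: obstruction}, some nonzero polynomial $P(T)$ kills $\HH^{s+1}(\Gamma,\cA^\times)_\Q$.
The classes $P(T)T^n\sD_{\Gamma v}$, $n\geq0$, are linearly independent and lie in the kernel of $\delta_\Q$.
This proves the theorem for even $s$.

\begin{Rem}\label{rem: level}
The parity of $s$ was used only to exclude cancellation in \eqref{eq: positive}.
Suppose that $s=1$ and that $\Gamma$ acts trivially on $L/NL$, where $L$ is a $\Gamma$-stable $\Z[1/p]$-lattice and $N\geq3$ is prime to $p$.
Let $L_N$ be the $N$-adic completion of $L$.
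Choose $l\nmid N$, scale $v$ so that it belongs to a basis of $L$, and replace $g$ by a power that preserves $L_N$ and is trivial modulo $N$.
Then every $\phi_n$ is supported in $v+NL_N$, which is disjoint from its negative.
So \eqref{eq: positive} holds, and the proof above applies unchanged.
\end{Rem}

\subsubsection{The odd case.}
Let $s=1$ and let $\Gamma$ be any neat group as in the theorem.
By \eqref{eq: orbits}, there are vectors $u_1,u_2,\ldots$ of norm $q(v)$ such that the sets $\pm\Gamma u_i$ are pairwise disjoint.
Neatness gives $-u_i\notin\Gamma u_i$.
By \eqref{eq: coefficient}, the matrix $(\pi_{u_i}(\sD_{\Gamma u_j}))_{i,j}$ is the identity, so the $\sD_{\Gamma u_j}$ are linearly independent.
The target of $\delta_\Q$ is finite-dimensional by Proposition \ref{pro: obstruction} and the next lemma, which therefore completes the proof of the theorem.
The lemma is a known instance of vanishing below the rank (see \cite[Chapter XIII]{BW} and \cite{BFG}); the following argument uses no representation theory.

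\begin{Lem}\label{lem: vanishing}
If $s=1$, then $\HH^2(\Gamma,\R)=0$.
\end{Lem}
\begin{proof}
Restriction to a subgroup of finite index is injective.
So we may assume that $\Gamma$ is torsion-free and maps to $\PSL_2(\Q_p)^2$.
Its image is dense by strong approximation for $\Spin(V)$ \cite[Theorem 7.12]{PR}.
Hence $\Gamma\backslash(\cT\times\cT)$ is a single square.

The cohomology of $\Gamma$ is computed by the equivariant cellular cochains on $\cT\times\cT$ with values in the de Rham complex of the hyperbolic $3$-space $X_\infty$.
For every cell $\tau$, the manifold $\Gamma_\tau\backslash X_\infty$ is closed.
By the Hodge theorem, we may replace the $a$-forms by the subspace $\Omega^a$ of forms that are closed and coclosed.
Thus
\[
\HH^2(\Gamma,\R)=\bigoplus_{a+b=2}\HH^b\bigl(C^\bullet(\cT\times\cT,\Omega^a)^\Gamma\bigr).
\]
The summand with $a=0$ is the second cohomology of the square, which vanishes.

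Let $a\in\{1,2\}$, so that $b\leq1$.
The complex $C^\bullet(\cT\times\cT,\Omega^a)^\Gamma$ is finite-dimensional and carries the inner product
\[
(\omega,\eta)=\sum_{\tau\bmod\Gamma}\ \int_{\Gamma_\tau\backslash X_\infty}\omega(\tau)\wedge\ast\eta(\tau).
\]
Its differential is $d_1+d_2$, where $d_i$ comes from the $i$-th tree.
Unfolding the integrals shows that the adjoint $d_i^\ast$ is the signed sum over the edges at a vertex of the $i$-th tree.
It therefore anticommutes with $d_j$ for $j\neq i$, and the Laplacian equals $\sum_i(d_id_i^\ast+d_i^\ast d_i)$.
So every class has a representative $\omega$ with $d_1\omega=d_2\omega=0$.

A cell of dimension $b\leq1$ has a vertex as one of its factors; say it is $x\times\sigma$ with $x$ a vertex.
Since $d_1\omega=0$, the form $\omega(x\times\sigma)$ does not depend on $x$.
It is thus invariant under the whole stabilizer $\Gamma_\sigma$.
This group contains the cocompact lattice $\Gamma_{x\times\sigma}$ of $\SO(3,1)^0$ with infinite index, so it is not discrete.
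The Lie algebra of its closure is nonzero and is normalized by that lattice, which is Zariski dense by Borel's density theorem.
As $\mathfrak{so}(3,1)$ is simple, $\Gamma_\sigma$ is dense in $\SO(3,1)^0$.
Hence $\omega(x\times\sigma)$ is invariant under $\SO(3,1)^0$.
But $\SO(3)$ fixes no nonzero vector of $\R^3$ or $\Lambda^2\R^3$, so $\omega=0$.
\end{proof}

\end{document}
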